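\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb}
\newcommand{\g}{\mathfrak g}
\newcommand{\HC}{\BB H_{\BB C}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Ocl}{\Omega^2_{cl}}

\begin{document}
\title{\bf Differential Forms in Quaternionic Analysis and\\
  Invariant Trilinear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel and Libine have shown that, once the conformal symmetry of
quaternionic analysis is reduced to $Sp(4,\BB R)$, the doubly regular
functions enter two non-trivial invariant trilinear forms, one with regular
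and one with quasi regular functions of three variables.
Their proof rests on the metaplectic representation and on explicit
computations with $K$-types. We give a short proof that needs neither.

Restriction to the symmetric quaternions turns the polynomial doubly regular
functions into the closed polynomial 2-forms in three variables.
A product of two regular functions is such a form, and so is the differential
of a product of two quasi regular functions. Pairing these with 1-forms
by a residue produces both trilinear forms, and shows that both are
non-degenerate on the doubly regular component.
\end{abstract}

\section{Introduction}

Quaternionic analysis is built around the left and right regular functions,
which form representations ${\cal V}$ and ${\cal V}'$ of the conformal Lie
algebra $\mathfrak{sl}(2,\HC) \simeq \mathfrak{sl}(4,\BB C)$ \cite{FL1}.
The same algebra acts on the left and right doubly regular functions
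${\cal F}^{\pm}$ and ${\cal G}^{\pm}$ of \cite{FL2}, which are solutions of
the Maxwell equations, and on the quasi regular functions of \cite{FL3}.
The signs distinguish functions regular at the origin from those regular
at infinity.

In \cite{FL} Frenkel and Libine found that conformal symmetry does not allow
regular and doubly regular functions to be coupled. They obtained a coupling
by passing to the subalgebra $\mathfrak{sp}(4,\BB C)$ and to functions on the
three-dimensional space of symmetric quaternions. Their main result
(Subsections 7.5 and 7.6 of \cite{FL}) is that the integral
\begin{equation}  \label{form}
\langle g,F,f \rangle =
\frac{i}{8\pi^2} \int_{\widetilde{\Gamma}} g(Z) \cdot F(Z) \cdot f(Z) \,dZ^3
\end{equation}
over a certain cycle $\widetilde{\Gamma} \simeq S^2 \times S^1$ defines
non-trivial $\mathfrak{sp}(4,\BB C)$-invariant trilinear forms
\begin{align}
{\cal V}'^{\pm}_{3\text{-}dim} \times
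\bigl( \mathring{\cal W}'_{\frac12} / {\cal K}^{\pm} \bigr)
\times {\cal V}^{\pm}_{3\text{-}dim} &\to \BB C,  \label{form-V}  \\
{\cal U}'^{\pm}_{res} \times
\bigl( \mathring{\cal W}^*_{res} / d{\cal K}^{\pm} \bigr)
\times {\cal U}^{\pm}_{res} &\to \BB C,  \label{form-U}
\end{align}
whose middle factors have an irreducible component isomorphic to
${\cal F}^{\mp} \simeq {\cal G}^{\mp}$. The outer factors consist of regular
and quasi regular functions of three variables. The middle factors are
quotients of spaces of symmetric matrices whose entries involve half-integer
powers of $\det Z$. The submodules that we write as ${\cal K}^{\pm}$ and
$d{\cal K}^{\pm}$ are specified in \cite{FL} by lists of $K$-types.

The proof in \cite{FL} computes the action of translations and of the
inversion on bases built from the associated Legendre functions.
The doubly regular components are recognized by comparing three modules in
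such bases. This step also uses a decomposition obtained in \cite{FL2} and
an irreducibility statement derived from the metaplectic representation and
unitarity.

Our proof starts from the observation that $\mathring{\cal W}'_{\frac12}$ and
$\mathring{\cal W}^*_{res}$ are spaces of 1-forms and 2-forms, with the action
by Lie derivatives. Let $\Ocl$ denote the closed polynomial 2-forms in three
variables. Restricting a doubly regular function to the symmetric quaternions
gives ${\cal F}^+ \simeq \Ocl$, and one Casimir eigenvalue shows that this
module is irreducible. The integral in \eqref{form} is a residue, which
vanishes on exact forms and maps the 1-forms onto the graded dual of $\Ocl$:
\[
q: \mathring{\cal W}'_{\frac12} \to (\Ocl)^{\vee} \simeq {\cal F}^-.
\]
If $J$ is the symmetrized product of $f$ and $g$, then the two trilinear
forms with the upper sign satisfy, respectively,
\[
\langle g,F,f \rangle = q(F)(J) \qquad \text{and} \qquad
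\langle g,dF,f \rangle = q(F)(dJ).
\]
All assertions follow from these formulas. We also get slightly more:
\eqref{form-V} descends to the doubly regular component,
\eqref{form-U} restricts to it, and there both forms are non-degenerate in the
middle argument. No bases are used, and from \cite{FL} we take only the
definitions.

The ingredients are classical, and our contribution is to combine them so that
they replace the computations. The closest earlier work besides \cite{FL} is
the theorem of Flato and Fronsdal \cite{FF}, which decomposes the tensor
product of two Dirac singletons into massless representations. With the
restriction of conformal massless representations studied in \cite{AFFS},
it accounts for the abstract existence of a form like \eqref{form-V}.
It does not treat the integral \eqref{form}, the quotients above, or the
non-unitary modules in \eqref{form-U}. In physical terms, $J$ in the regular
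case is the conserved Dirac current and $F$ is a gauge potential; see
\cite{BG} for this point of view on \cite{FF}.
Differential forms in four dimensions are used to study the Maxwell
representations in \cite{KW, FL2}. Our residue is the functional underlying
the noncommutative residue \cite{Wo}, and extension from a hyperplane is the
Cauchy--Kovalevskaya construction of Clifford analysis \cite{BDS}.
The idea of multiplying the outer factors first and then applying an
invariant pairing is already in \cite{FL}.

Section \ref{2} fixes the notation. Section \ref{3} introduces the
$\mathfrak{sp}(4,\BB C)$-modules, the differential forms and the residue.
Section \ref{4} realizes the doubly regular functions by 2-forms and by
1-forms. The main result is Theorem \ref{main-thm} in Section \ref{5}.
That section also gives a short proof that there is no conformally invariant
coupling, and checks that our submodules are the ones listed in \cite{FL}.

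\section{Quaternions and Doubly Regular Functions}  \label{2}

\subsection{Quaternions}

The complexified quaternions $\HC$ are the $2 \times 2$ complex matrices
\[
Z = z^0e_0+z^1e_1+z^2e_2+z^3e_3
= \begin{pmatrix} z^0-iz^3 & -iz^1-z^2 \\ -iz^1+z^2 & z^0+iz^3 \end{pmatrix}.
\]
The conjugate of $Z$ is $Z^+ = \tr Z - Z$, and $N = N(Z) = ZZ^+ = \det Z$ is
the sum of the squares of the coordinates. We write $\BB S$ for columns and
$\BB S'$ for rows of length two.

The symmetric quaternions form the hyperplane $z^2=0$. With
$\partial_a = \partial/\partial z^a$, put
\[
dZ^3 = dz^0 \wedge dz^1 \wedge dz^3, \qquad
\partial^+ = \tfrac12 \sum_a e_a \partial_a, \qquad
\Delta = \sum_a \partial_a^2.
\]
Sums over $a$ always run through $0,1,3$. We need two spaces of functions
on this hyperplane:
\[
{\cal P} = \BB C[z^0,z^1,z^3], \qquad
{\cal R} = N^{\frac12} \cdot {\cal P}[N^{-1}].
\]
Their elements are regarded as functions on the real locus
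$\BB R^3 \setminus \{0\}$, with $N^{\frac12}>0$. Both spaces are graded by
the degree of homogeneity. For a graded space $V$ with finite-dimensional
components, $V^{\vee}$ is the direct sum of the duals of the components.

\subsection{Doubly Regular Functions}

Let $\nabla^+ = 2\partial^+ + e_2 \partial_2$, and identify the symmetric
squares of $\BB S$ and $\BB S'$ with the symmetric matrices. Then ${\cal F}^+$
and ${\cal G}^+$ consist of the polynomial functions $\Phi$ on $\HC$, with
values in symmetric matrices, that satisfy respectively
\[
\nabla^+ \Phi = 0 \qquad \text{and} \qquad \Phi \overleftarrow{\nabla^+} = 0.
\]
By Theorem 3 in \cite{FL2}, these equations are preserved by the following
actions of $GL(2,\HC)$:
\begin{equation}  \label{dr-action}
\begin{aligned}
\pi_{dl}(h)\Phi &= N(u)\, u\, \Phi(h^{-1}Z)\, u^T, & u &= (cZ+d)^{-1},  \\
\pi_{dr}(h)\Phi &= N(v)\, v^T\, \Phi(h^{-1}Z)\, v, & v &= (a'-Zc')^{-1}.
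\end{aligned}
\end{equation}
Here $h = \bigl(\begin{smallmatrix} a' & b' \\ c' & d' \end{smallmatrix}\bigr)$,
$h^{-1} = \bigl(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\bigr)$ and
$h^{-1}Z = (aZ+b)(cZ+d)^{-1}$. Differentiation makes ${\cal F}^+$ and
${\cal G}^+$ into $\mathfrak{gl}(2,\HC)$-modules. Their images under
$w = \bigl(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\bigr)
\in GL(2,\HC)$ are, by definition, ${\cal F}^-$ and ${\cal G}^-$.

\section{Representations of $\mathfrak{sp}(4,\BB C)$ on the Symmetric
  Quaternions}  \label{3}

\subsection{The Actions and the Inversion}

The Lie algebra $\g = \mathfrak{sp}(4,\BB C)$ consists of the matrices
\[
X = \begin{pmatrix} A & B \\ C & -A^T \end{pmatrix}, \qquad
A,B,C \in \HC, \quad B^T=B, \quad C^T=C.
\]
We call $X$ a {\em translation} if $A=C=0$. The map $\theta X = wXw$ is an
involution of $\g$, and the translations together with their images under
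$\theta$ generate $\g$. We write $V^{\theta}$ for a $\g$-module $V$ twisted by
$\theta$. Thus ${\cal F}^- \simeq ({\cal F}^+)^{\theta}$ and
${\cal G}^- \simeq ({\cal G}^+)^{\theta}$.

To $X$ we attach a vector field on the symmetric quaternions, a matrix and
a scalar:
\[
\xi = ZCZ - AZ - ZA^T - B, \qquad L = ZC - A, \qquad \lambda = \tr L.
\]
The differential of $\xi$ is $d\xi = L\,dZ + dZ\,L^T$, so
$\operatorname{div} \xi = 3\lambda$. Let $\xi\phi$ be the derivative of a
function $\phi$ along $\xi$, and let $\tilde\phi(Z) = \phi(Z^{-1})$.
The following table defines the actions used in \cite{FL}, each with its
{\em inversion} $\sigma$.
\begin{equation}  \label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\text{action} & \text{function} & X - \xi & \sigma  \\ \hline
\pi^{3\text{-}dim}_l & \text{column } f & \frac12 \lambda f + L^T f &
  N^{-\frac12} Z^{-1} \tilde f  \\
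\pi^{3\text{-}dim}_r & \text{row } g & \frac12 \lambda g + gL &
  N^{-\frac12} \tilde g Z^{-1}  \\
\pi'_l & \text{column } f & \lambda f - Lf & N^{-1} Z \tilde f  \\
\pi'_r & \text{row } g & \lambda g - gL^T & N^{-1} \tilde g Z  \\
\rho'_2 & \text{symmetric } F & 2\lambda F - LF - FL^T & N^{-2} Z \tilde F Z \\
\rho^*_2 & \text{symmetric } G & \lambda G + L^TG + GL &
  N^{-1} Z^{-1} \tilde G Z^{-1}  \\
\rho_M & \text{scalar } \phi & 3\lambda \phi & N^{-3} \tilde\phi
\end{array}
\end{equation}
Each row comes from a group action
$\phi \mapsto \tau(cZ+d)^{-1} \phi(h^{-1}Z)$, where $\tau$ is a possibly
two-valued representation of $GL(2,\BB C)$. The third column is
$\tau(L^T)\phi$, obtained by differentiating at the identity, and the fourth is
$\tau(Z)^{-1}\tilde\phi$, the value at $h=w$. Consequently,
\begin{equation}  \label{sigma}
\sigma^2 = 1, \qquad \sigma(X\phi) = (\theta X)(\sigma\phi).
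\end{equation}
In particular, $\sigma$ carries a submodule $V$ to a submodule isomorphic to
$V^{\theta}$.

Eigenvalues of
$E = \frac12 \bigl(\begin{smallmatrix} -1 & 0 \\ 0 & 1 \end{smallmatrix}\bigr)
\in \g$ are called {\em energies}; note that $\theta E = -E$.
The energy of a homogeneous function is its degree plus a constant, and for
$\rho^*_2$ the constant is $2$. The word {\em spin} refers to the subalgebra
$\mathfrak{sl}(2,\BB C)$ given by $B=C=0$, $\tr A=0$, which acts by
infinitesimal rotations and is preserved by $\theta$.

\subsection{Regular and Quasi Regular Functions of Three Variables}

The restricted quasi regular functions are
${\cal U}^+_{res} = \BB S \otimes {\cal P}$ and
${\cal U}'^+_{res} = \BB S' \otimes {\cal P}$, with the actions $\pi'_l$ and
$\pi'_r$. The regular functions of three variables are
\[
{\cal V}^+_{3\text{-}dim} = \{ f \in \BB S \otimes {\cal P} ;\:
\partial^+ f = 0 \}, \qquad
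{\cal V}'^+_{3\text{-}dim} = \{ g \in \BB S' \otimes {\cal P} ;\:
g \overleftarrow{\partial^+} = 0 \},
\]
with the actions $\pi^{3\text{-}dim}_l$ and $\pi^{3\text{-}dim}_r$.
The four spaces with superscript $-$ are the images of these under $\sigma$.
That the regular functions form modules is the classical conformal invariance
of the Dirac equation, which we recall.

\begin{lem}  \label{Dirac-lem}
The equations $\partial^+ f=0$ and $g \overleftarrow{\partial^+}=0$ are
preserved by $\sigma$ and by $\g$.
\end{lem}

\begin{proof}
We have $\partial^+ (N^{-\frac12}Z^{-1})=0$, and the matrices
$u_a = N Z^{-1}e_aZ^{-1}$ form an orthonormal frame. Since
$\partial_a Z^{-1} = -u_a/N$ and $e_aZ^{-1} = Zu_a/N$, the chain rule gives
$\partial^+(\sigma f) = -N^{-\frac52} Z \cdot (\partial^+ f)(Z^{-1})$.
So solutions are preserved by $\sigma$. They are also preserved by
translations, hence by $\g$ in view of \eqref{sigma}.
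For $g$, take transposes.
\end{proof}

\subsection{Realization of $\rho'_2$ and $\rho^*_2$ Using Differential Forms}

Let $\Omega^p({\cal A})$ denote the $p$-forms with coefficients in a space
${\cal A}$. We identify a symmetric matrix $F$ with the 1-form
$\frac12 \tr(F^+dZ)$, and a symmetric matrix $G$ with the 2-form obtained by
contracting $dZ^3$ with the vector $G^+$. Then
\begin{equation}  \label{wedge}
F \wedge G = \tfrac12 \tr(FG) \,dZ^3, \qquad dG = \tr(\partial^+ G) \,dZ^3.
\end{equation}

\begin{lem}  \label{forms-lem}
The operators $\rho'_2(X)$ and $\rho^*_2(X)$ are the Lie derivatives along
$\xi$ on 1-forms and 2-forms. The corresponding inversions are, up to sign,
the pull-backs under $Z \mapsto Z^{-1}$.
\end{lem}

\begin{proof}
Conjugating the row for $F$ in \eqref{table} and using $L^+ = \lambda - L$,
we get
\[
(XF)^+ = \xi F^+ + F^+L + L^TF^+, \qquad
(\sigma F)^+ = Z^{-1} \tilde F^+ Z^{-1}.
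\]
Since $d\xi = L\,dZ + dZ\,L^T$ and $d(Z^{-1}) = -Z^{-1} dZ\, Z^{-1}$, this is
the claim for 1-forms. On 3-forms $\phi\,dZ^3$, the Lie derivative and the
pull-back are $\rho_M(X)$ and $-\sigma$. By \eqref{table}, the product
$\tr(FG)$ transforms according to the row $\rho_M$. The claim for 2-forms
follows, because the wedge product \eqref{wedge} is pointwise non-degenerate.
\end{proof}

The modules $\mathring{\cal W}'_{\frac12}$ and $\mathring{\cal W}^*_{res}$
of \cite{FL} are the symmetric matrices with entries in ${\cal R}$, under
$\rho'_2$ and $\rho^*_2$ respectively. Thus
\[
\mathring{\cal W}'_{\frac12} = \Omega^1({\cal R}), \qquad
\mathring{\cal W}^*_{res} = \Omega^2({\cal R}).
\]
The differential $d$ commutes with $\g$ and, up to sign, with $\sigma$.
The exact forms $d{\cal R} \subset \Omega^1({\cal R})$ are a submodule
preserved by $\sigma$.

\subsection{The Residue and an Invariant Pairing}

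For $\phi \in {\cal R}$, let $\phi_{-3}$ be its component of degree $-3$, and
define
\[
\res \phi = \res(\phi\,dZ^3) = \frac1{4\pi} \int_{S^2} \phi_{-3} \,dS,
\]
where $S^2 \subset \BB R^3$ is the unit sphere.
The cycle in \eqref{form} is $\widetilde{\Gamma} = S^2 \times S^1$, mapped to
the symmetric quaternions by $(Y,z) \mapsto zY$, with $N^{\frac12}=z$ and with
the orientation for which $\int N^{-\frac32} dZ^3 = -8\pi^2 i$.
On it $dZ^3 = z^2 dz \wedge dS$, so integration in $z$ picks out the degree
$-3$. Hence \eqref{form} reads
\[
\langle g,F,f \rangle = \res(gFf).
\]
Let ${\cal I} = \{ \phi \in {\cal R} ;\: \res(\phi p)=0
\text{ for all } p \in {\cal P} \}$.

\begin{lem}  \label{res-lem}
\begin{enumerate}
\item
The residue vanishes on $d\Omega^2({\cal R})$.
\item
For the action $\rho_M$ we have $\res(X\phi)=0$ and
$\res(\sigma\phi) = \res\phi$.
\item
The pairing $\res(\phi p)$ identifies ${\cal R}/{\cal I}$ with
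${\cal P}^{\vee}$.
\end{enumerate}
\end{lem}

\begin{proof}
The flux of a vector field $v$ of degree $-2$ through a sphere about the origin
does not depend on the radius. So the integral of $\operatorname{div} v$ over
the shell $1 \le N^{\frac12} \le 2$ is zero. This integral equals
$4\pi \log 2 \cdot \res(\operatorname{div} v)$, which proves the first part.

Next, $X\phi = \operatorname{div}(\phi\xi)$. The inversion sends degree $n$ to
degree $-6-n$ and acts on $S^2$ by the rotation $Z \mapsto Z^+$.
This gives the second part.

If $p \in {\cal P}$ is non-zero and homogeneous of degree $n$, then
$N^{-n-\frac32} \bar p$ lies in ${\cal R}$ and pairs with $p$ to
$\frac1{4\pi} \int_{S^2} |p|^2 dS > 0$. So the functions of degree $-n-3$ in
${\cal R}$ give all linear functionals on the polynomials of degree $n$.
\end{proof}

It follows that $\res(F \wedge G)$ is a $\g$-invariant pairing between
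$\Omega^1({\cal R})$ and $\Omega^2({\cal P})$. Set
\[
{\cal K}^+ = \Omega^1({\cal I}), \qquad {\cal K}^- = \sigma {\cal K}^+.
\]
The space ${\cal K}^+$ is the annihilator of $\Omega^2({\cal P})$. Therefore
${\cal K}^{\pm}$ are submodules of $\mathring{\cal W}'_{\frac12}$, and
$d{\cal K}^{\pm}$ are submodules of $\mathring{\cal W}^*_{res}$.

\section{Realizations of Doubly Regular Functions}  \label{4}

\subsection{Realization by Closed 2-Forms}

Let $\Ocl \subset \Omega^2({\cal P})$ be the submodule of closed forms.

\begin{prop}  \label{CK-prop}
Restriction to the symmetric quaternions gives isomorphisms of $\g$-modules
${\cal F}^+ \simeq \Ocl$ and ${\cal G}^+ \simeq \Ocl$.
\end{prop}

\begin{proof}
For $X \in \g$ and symmetric $Z$, both actions \eqref{dr-action} differentiate
to the row $\rho^*_2$ of \eqref{table}. So restriction is equivariant.

The equation $\nabla^+\Phi=0$ can be written as $\partial_2 \Phi = D\Phi$, with
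$D = 2e_2\partial^+$. Hence every polynomial matrix $G$ on the hyperplane
$z^2=0$ extends to a unique polynomial solution
\[
\Phi = \exp(z^2 D)\, G.
\]
Since $e_2e_ae_2 = -e_a^+$ for $a=0,1,3$, we have $D^2 = -\Delta$, which is a
scalar operator. Thus $\Phi$ is symmetric exactly when $G$ and $DG$ are.
A matrix $e_2Y$ is symmetric exactly when $\tr Y=0$. So the symmetry of $DG$
means $\tr(\partial^+G)=0$, that is, $dG=0$ by \eqref{wedge}.
This settles the case of ${\cal F}^+$. The substitution
$\Phi(Z) \mapsto \Phi(Z^T)$ is a bijection from ${\cal F}^+$ to ${\cal G}^+$
that does not change the restriction.
\end{proof}

We use two standard facts about highest and lowest weight modules \cite{Hu}.
First, an irreducible highest weight module is determined by its highest
weight. Second, the Casimir element acts on a vector of lowest weight $\mu$ by
$(\mu,\mu-2\rho)$. For $\g$, in the coordinates given by energy and spin,
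$\rho = (\frac32,\frac12)$. So on an $\mathfrak{sl}(2,\BB C)$-module of spin
$j$ and energy $e$ that is annihilated by the translations, the Casimir element
acts by
\begin{equation}  \label{Casimir}
\Cas = e(e-3) + j(j+1).
\end{equation}

\begin{prop}  \label{irred-prop}
The $\g$-module $\Ocl$ is irreducible.
\end{prop}

\begin{proof}
The translations act by partial derivatives, and the constant 2-forms have
energy $2$ and form an irreducible module of spin $1$. So every non-zero
submodule contains all the constant forms. It remains to show that these
generate $\Ocl$.

By \eqref{Casimir}, $\Cas$ annihilates the constant forms. It preserves the
degree and commutes with partial derivatives, so by induction on the degree it
annihilates $\Ocl$. Suppose that the quotient of $\Ocl$ by the submodule
generated by the constant forms is non-zero, and let $n \ge 1$ be its lowest
degree. The translations annihilate this degree, so every spin $j$ occurring
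in it satisfies
\[
(n+2)(n-1) + j(j+1) = 0.
\]
Thus $n=1$ and $j=0$, and $\Ocl$ contains a non-zero rotation invariant form
with linear coefficients. Such a form is a multiple of the contraction of
$dZ^3$ with the Euler vector field. The differential of that contraction is
$3\,dZ^3 \ne 0$, a contradiction.
\end{proof}

\begin{cor}  \label{dual-cor}
The $\g$-modules ${\cal F}^- \simeq {\cal G}^-$ are irreducible and isomorphic
to $(\Ocl)^{\vee}$.
\end{cor}

\begin{proof}
Both are isomorphic to $(\Ocl)^{\theta}$. The modules $(\Ocl)^{\theta}$ and
$(\Ocl)^{\vee}$ are irreducible. In each the highest energy is $-2$ and carries
spin $1$, so they have the same highest weight.
\end{proof}

\subsection{Realization by 1-Forms}

The invariant pairing defines a homomorphism of $\g$-modules
\[
q: \Omega^1({\cal R}) \to (\Ocl)^{\vee}, \qquad q(F)(G) = \res(F \wedge G).
\]

\begin{prop}  \label{q-prop}
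The map $q$ is onto, and its kernel is ${\cal K}^+ + d{\cal R}$.
The modules
\[
{\cal D}^{\mp} = \Omega^1({\cal R}) / ({\cal K}^{\pm} + d{\cal R})
\]
are irreducible and isomorphic to ${\cal F}^{\mp} \simeq {\cal G}^{\mp}$.
\end{prop}

\begin{proof}
By Lemma \ref{res-lem}, the residue identifies ${\cal R}/{\cal I}$ with
$\Omega^3({\cal P})^{\vee}$ and $\Omega^1({\cal R})/{\cal K}^+$ with
$\Omega^2({\cal P})^{\vee}$, and
$\res(d\phi \wedge G) = -\res(\phi\,dG)$. So
\[
d: {\cal R}/{\cal I} \to \Omega^1({\cal R})/{\cal K}^+
\]
is minus the transpose of $d: \Omega^2({\cal P}) \to \Omega^3({\cal P})$.
The cokernel of a transpose is dual to the kernel, which proves the first
assertion. Corollary \ref{dual-cor} now gives
${\cal D}^- \simeq {\cal F}^-$, and $\sigma$ gives
${\cal D}^+ \simeq ({\cal D}^-)^{\theta} \simeq {\cal F}^+$.
\end{proof}

\section{Invariant Trilinear Forms}  \label{5}

\subsection{Absence of $\mathfrak{sl}(2,\HC)$-Invariant Trilinear Forms}

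This subsection explains why the modules in four variables have to be replaced.
It is not used in the proof of Theorem \ref{main-thm}.

We quote the following facts. The regular functions in four variables are sums
of irreducible modules ${\cal V} = {\cal V}^+ \oplus {\cal V}^-$ and
${\cal V}' = {\cal V}'^+ \oplus {\cal V}'^-$ (Theorem 28 in \cite{FL1}).
In \cite{FL2} the doubly regular functions are realized inside modules
${\cal M}^{\pm}$ of Maxwell potentials. Each has three composition factors:
${\cal F}^{\pm}$, ${\cal G}^{\pm}$ and a module of biharmonic functions modulo
constants (Theorems 32 and 49, Corollary 41 and Lemma 48 there).

In the irreducible modules with sign $+$, the lowest energy is $\frac32$ for
regular functions, $2$ for doubly regular functions and $1$ for biharmonic
functions modulo constants. In those with sign $-$, all energies are negated.
The next statement contains the vanishing result of Subsection 7.1 of \cite{FL}.

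\begin{prop}
If ${\cal E}$ is one of ${\cal F}^{\pm}$, ${\cal G}^{\pm}$, ${\cal M}^{\pm}$,
then every $\mathfrak{sl}(2,\HC)$-invariant trilinear form on
${\cal V}' \times {\cal E} \times {\cal V}$ is zero.
\end{prop}

\begin{proof}
Passing through composition series, we may assume that the three factors are
irreducible. An invariant form vanishes on triples whose energies do not add
up to zero. This settles the case of three equal signs. Otherwise one factor
has sign opposite to the other two. It contains a non-zero vector whose energy
is at most $2$ in absolute value, while the energies from the other two factors
add up to at least $\frac52$ in absolute value. So this vector lies in the
kernel of the form. The kernel is a submodule, hence the whole factor.
\end{proof}

In ${\cal V}^+_{3\text{-}dim}$ and ${\cal U}^+_{res}$ the lowest energies drop
to $1$ and $\frac12$, and this obstruction disappears.

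\subsection{Two $\mathfrak{sp}(4,\BB C)$-Invariant Trilinear Forms}

\begin{thm}  \label{main-thm}
For either choice of sign, the following statements hold.
\begin{enumerate}
\item
The integral \eqref{form} defines $\mathfrak{sp}(4,\BB C)$-invariant trilinear
forms \eqref{form-V} and \eqref{form-U}.
\item
The irreducible module
${\cal D}^{\mp} \simeq {\cal F}^{\mp} \simeq {\cal G}^{\mp}$ is a quotient of
$\mathring{\cal W}'_{\frac12}/{\cal K}^{\pm}$, and $d$ embeds it into
$\mathring{\cal W}^*_{res}/d{\cal K}^{\pm}$.
\item
The form \eqref{form-V} descends to this quotient, and the form \eqref{form-U}
restricts to this submodule. The resulting forms
\[
{\cal V}'^{\pm}_{3\text{-}dim} \times {\cal F}^{\mp} \times
{\cal V}^{\pm}_{3\text{-}dim} \to \BB C, \qquad
{\cal U}'^{\pm}_{res} \times {\cal F}^{\mp} \times {\cal U}^{\pm}_{res}
\to \BB C
\]
are non-zero, and non-degenerate in the middle argument.
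\end{enumerate}
\end{thm}

\begin{proof}
Consider a product $gFf$ for the actions
$(\pi^{3\text{-}dim}_r, \rho'_2, \pi^{3\text{-}dim}_l)$, or $gGf$ for the
actions $(\pi'_r, \rho^*_2, \pi'_l)$. In \eqref{table} the matrix factors of
neighbouring terms cancel, the multiples of $\lambda$ add up to $3\lambda$, and
the powers of $N$ multiply to $N^{-3}$. So both products transform according to
the row $\rho_M$. By Lemma \ref{res-lem}, their residues are invariant under
$\g$ and under $\sigma$. The inversion interchanges the two signs in the
theorem, so it is enough to treat the upper sign.

Now $f$ and $g$ are polynomial, and so is the symmetric matrix
\[
J = fg + (fg)^T.
\]
For any symmetric $Y$ we have $gYf = \frac12 \tr(YJ)$.

In the regular case, regard $J$ as a 2-form. By \eqref{wedge},
\[
dJ = \sum_a \partial_a (g e_a f) \,dZ^3
= 2\bigl( (g \overleftarrow{\partial^+}) f + g (\partial^+ f) \bigr) dZ^3 = 0.
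\]
So $J \in \Ocl$, and
\begin{equation}  \label{qJ}
\langle g,F,f \rangle = \res(F \wedge J) = q(F)(J).
\end{equation}
In the quasi regular case, regard $J$ as a 1-form. Then $dJ \in \Ocl$, and,
since the residue of $d(J \wedge F)$ is zero,
\begin{equation}  \label{qdJ}
\langle g,dF,f \rangle = \res(J \wedge dF) = \res(F \wedge dJ) = q(F)(dJ).
\end{equation}
Both \eqref{qJ} and \eqref{qdJ} vanish for
$F \in \ker q = {\cal K}^+ + d{\cal R}$. This proves the first statement, and
shows that \eqref{form-V} descends to ${\cal D}^-$.

As $q$ is onto, \eqref{qJ} is non-zero for some $F$ whenever $J \ne 0$, and
\eqref{qdJ} is non-zero for some $F$ whenever $dJ \ne 0$. Take $g=(1,0)$.
In the regular case, $f=g^T$ gives $J \ne 0$. In the quasi regular case,
$f = z^1 g^T$ gives $J = z^1(dz^0 + i\,dz^3)$, and $dJ \ne 0$.
So both forms are non-zero.

In particular, the homomorphism
${\cal D}^- \to \Omega^2({\cal R})/d{\cal K}^+$ induced by $d$ is non-zero.
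By Proposition \ref{q-prop}, ${\cal D}^-$ is irreducible and isomorphic to
${\cal F}^- \simeq {\cal G}^-$, so this homomorphism is injective.
Finally, the kernel of either form in the middle argument is a proper submodule
of ${\cal D}^-$, hence zero.
\end{proof}

\begin{rem}
An explicit non-zero value of \eqref{form-V} is
$\langle g, N^{-\frac32} e_0, g^T \rangle = \res N^{-\frac32} = 1$,
for $g=(1,0)$.
\end{rem}

\subsection{$K$-Types of the Submodules}

The proof is complete. This subsection only translates our submodules into the
notation of \cite{FL}.

Let $h = R^m_l$ be a solid harmonic of degree $l$, and let
$s \in \frac12 + \BB Z$. The functions $N^sh$ form a basis of ${\cal R}$.
By the orthogonality of spherical harmonics, $N^sh$ pairs non-trivially with a
polynomial exactly when $s \le -l-\frac32$, and ${\cal I}$ is spanned by the
$N^sh$ with $s \ge -l-\frac12$.

View symmetric quaternions as vectors with components $(z^0,z^1,z^3)$.
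The matrices written out entry by entry in Section 6 of \cite{FL} are the
classical vector harmonics (we omit the index $m$):
\[
{\bf T}_{l-1} = \grad h, \qquad {\bf M}_l = iZ \times \grad h, \qquad
{\bf B}_{l+1} = N \grad h - (2l+1) hZ,
\]
together with ${}^*{\bf T} = -{\bf T}^+$, ${}^*{\bf M} = {\bf M}^+$ and
${}^*{\bf B} = -{\bf B}^+$. Here ${\bf T}_{-1} = {\bf M}_0 = 0$.
The non-zero ${\bf T}_l$, ${\bf M}_l$, ${\bf B}_l$ form a basis of the vector
fields whose components are harmonic of degree $l$. Two further families are
defined in \cite{FL} by
\begin{align*}
{\bf C}_{s,l} &= 2s N^{s-1} {\bf B}_{l+1} - (2s+2l+1) N^s {\bf T}_{l-1},  \\
{}^*{\bf C}_{s-\frac12,l} &= 2sl\, N^{s-1}\, {}^*{\bf B}_{l+1}
+ (2s+2l+1)(l+1) N^s\, {}^*{\bf T}_{l-1}.
\end{align*}
The product rules for the gradient and the curl give
\begin{equation}  \label{dictionary}
\begin{gathered}
{\bf C}_{s,l} = -(2l+1)\, d(N^sh), \\
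d(N^s {\bf T}_{l-1}) = -2is\, N^{s-1}\, {}^*{\bf M}_l, \qquad
d(N^s {\bf M}_l) = \tfrac{i}{2l+1}\, {}^*{\bf C}_{s-\frac12,l}.
\end{gathered}
\end{equation}

The space ${\cal K}^+ = \Omega^1({\cal I})$ is spanned by $N^s{\bf T}_l$,
$N^s{\bf M}_l$, $N^s{\bf B}_l$ with $s \ge -l-\frac12$. Since $s \ne 0$ and
$2s+2l+1$ vanishes at the boundary of this range, the last family can be
replaced by ${\bf C}_{s,l}$.

The inversion takes $N^sh$ to $N^{-s-l}h(Z^+)$. Up to non-zero factors and the
change $m \mapsto -m$, it therefore takes ${\bf C}_{s,l}$ to
${\bf C}_{-s-l,l}$ and $N^s{\bf M}_l$ to $N^{-s-l-1}{\bf M}_l$. It takes
$N^s{\bf T}_{l-1}$ to $N^{-s-l}{\bf T}_{l-1}$ modulo ${\bf C}_{-s-l,l}$,
because
\[
(s+l)\, N^{-s} d(N^{-l}h) = s\, N^{-s-l} dh + l\, d(N^{-s-l}h).
\]
Together with \eqref{dictionary}, this yields
\begin{align*}
{\cal K}^+ &= \Span \bigl\{ N^s{\bf T}_l,\: N^s{\bf M}_l,\: {\bf C}_{s,l} ;\:
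  s \ge -l-\tfrac12 \bigr\},  \\
{\cal K}^- &= \Span \bigl\{ N^s{\bf T}_l,\: N^s{\bf M}_l,\: {\bf C}_{s+1,l} ;\:
  s \le -\tfrac12 \bigr\},  \\
d{\cal K}^+ &= \Span \bigl\{ N^s\, {}^*{\bf M}_l,\:
  {}^*{\bf C}_{s-\frac12,l} ;\: s \ge -l-\tfrac12 \bigr\},  \\
d{\cal K}^- &= \Span \bigl\{ N^{s-1}\, {}^*{\bf M}_l,\:
  {}^*{\bf C}_{s-\frac12,l} ;\: s \le -\tfrac12 \bigr\}.
\end{align*}
With $s = k+\frac12$, these are the four subspaces in Subsections 7.6 and 7.5
of \cite{FL}.

\begin{rem}
In \cite{FL} the spaces ${\cal V}^+_{3\text{-}dim}$ and
${\cal V}^-_{3\text{-}dim}$ are also described as all solutions of
$\partial^+f=0$ with entries in ${\cal P}[N^{-1}]$ and in ${\cal R}$
respectively. This agrees with our definition. Solutions are harmonic, and
$\Delta(N^kh) = 2k(2k+2l+1)N^{k-1}h$ shows that the harmonic elements of
${\cal P}[N^{-1}]$ are polynomials. By Lemma \ref{Dirac-lem}, $\sigma$
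interchanges the two spaces of solutions. The same applies to
${\cal V}'^{\pm}_{3\text{-}dim}$.
\end{rem}

\end{document}
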